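\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exl}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Continuous billiards and Coxeter corners]{Convex bodies with continuous billiards\\ have Coxeter corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Lange's conjecture that every tangent cone of a convex body with a continuous billiard evolution is an orbifold. More precisely, the reflection law of an arbitrary convex body extends continuously to the singular boundary points if and only if the body is a $\mathcal C^1$ manifold with corners whose dihedral angles are integral submultiples of $\pi$. For $\mathcal C^{2,1}$ manifolds with corners whose faces are flat or positively curved, the same angle condition characterizes the existence of a continuous billiard evolution. We also show that such an evolution is always unique, and we characterize the planar tables that have one.
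\end{abstract}

\maketitle

\section{Introduction}

The law of reflection determines the path of a billiard ball at a smooth boundary point, but says nothing at a corner. One may try to fill this gap by taking limits of trajectories that narrowly miss the corner. In a planar wedge the outcome is independent of the approximation exactly when the angle is $\pi/m$ for an integer $m$.

Lange \cite{La} asked which convex bodies admit a \emph{continuous billiard evolution}, that is, an everywhere defined billiard flow whose trajectories depend continuously on their initial conditions. He proved that a polytope does so if and only if it is an alcove of an affine reflection group. For general convex bodies he conjectured that continuity forces every tangent cone to be an orbifold \cite[Conjecture~1.1]{La}, and he confirmed this in the plane \cite[Proposition~5.8]{La}. We are not aware of further progress on the conjecture. In higher dimensions a tangent cone need not be polyhedral, and it is not clear that it inherits a continuous flow from the body.

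We prove the conjecture in all dimensions, with a weaker hypothesis and a stronger conclusion that turn out to be equivalent. Call a trajectory \emph{regular} if it meets the boundary only at smooth points and at isolated times. A convex body has a \emph{continuous reflection law} if, for limits of regular trajectories that reach a boundary point from an interior direction, this point and direction determine the outgoing direction, see Definition~\ref{dfn:law}.

A convex body $K$ is a $\mathcal C^1$ \emph{manifold with corners} if near each boundary point $p$ it has the form
\begin{equation}\label{eq:corner}
\{f_1\geq0,\dots,f_k\geq0\},
\end{equation}
where the $f_i$ are $\mathcal C^1$ functions that vanish at $p$ and have linearly independent gradients. We call $K$ a \emph{Coxeter body} if, in addition, at all points of $K$ with $f_i=f_j=0$, $i\ne j$, the dihedral angle between these two faces is of the form $\pi/m$.

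\begin{maintheorem}\label{thm:A}
A convex body in $\R^n$ has a continuous reflection law if and only if it is a Coxeter body. In particular, a convex body that admits a continuous billiard evolution, or a continuous quasigeodesic flow, is a Coxeter body. Each of its tangent cones is a chamber of a finite reflection group, and hence an orbifold.
\end{maintheorem}

No regularity is assumed here; the existence of faces and edges is part of the conclusion. For instance, a circular conical tip in $\R^3$ is ruled out for every opening angle, and so is an edge that ends by being rounded off. The polyhedral Coxeter bodies are the alcoves. The class $\mathcal C^1$ cannot be replaced by any $\mathcal C^{1,\alpha}$, even for bodies with a continuous evolution, see Example~\ref{exl:optimal}.

A Coxeter body can fail to have a continuous evolution only because of trajectories tangent to its boundary, see Proposition~\ref{prp:criterion}. This happens in an example of Halpern \cite{Hal}, see \cite[Proposition~5.6]{La}. Extending work of Halpern and Gruber \cite{Hal,Gr}, Lange showed that it does not happen if the boundary is a positively curved $\mathcal C^{2,1}$ hypersurface \cite[Theorem~B]{La}. The next result contains both this theorem and his theorem on polytopes.

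\begin{maintheorem}\label{thm:B}
Let $K$ be a convex body that is locally of the form \eqref{eq:corner} with $f_i$ of class $\mathcal C^{2,1}$. Suppose that each hypersurface $\{f_i=0\}$ is flat or has positive definite second fundamental form. Then $K$ admits a continuous billiard evolution if and only if all its dihedral angles are integral submultiples of $\pi$.
\end{maintheorem}

Related questions are studied in the mechanics of impacts, for domains given by finitely many regular constraints. See Ballard \cite{Ba} for uniqueness with analytic data and Paoli \cite{Pa} for a geometric criterion for continuous dependence.

Our method also describes the continuous flows themselves.

\begin{maintheorem}\label{thm:C}
A convex body admits at most one continuous billiard evolution. Each of its trajectories either lies in the boundary or meets the boundary only finitely often in every bounded time interval.

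A convex body in $\R^2$ admits a continuous billiard evolution if and only if all its angles are integral submultiples of $\pi$ and no trajectory that starts in the interior and bounces at smooth points makes infinitely many bounces in finite time.
\end{maintheorem}

Uniqueness was left open in \cite[Section~4.3]{La}. The second assertion gives a negative answer to \cite[Question~5.7]{La}, on quasigeodesics that escape from the boundary, for the trajectories of the flow. For smooth bodies it does so for all quasigeodesics. In dimension at least three and outside the setting of Theorem~\ref{thm:B}, our criterion for a continuous evolution (Proposition~\ref{prp:criterion}) is dynamical and not purely geometric.

The main step in the proof of Theorem~\ref{thm:A} is to show that the number of bounces of regular trajectories is locally constant, also across trajectories that hit singular points. It does not change at well-behaved edges, and the remaining singular trajectories have too small a topological dimension to separate the phase space. This bounds the number of bounces in a tangent cone, which forces the cone to be polyhedral. The count is modelled on the crossing number of Lytchak and Thorbergsson \cite{LT}, whose continuity characterizes singular Riemannian foliations with orbifold local quotients. The blow-up at a boundary point and the computation in a wedge follow the planar arguments of \cite{La}.

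\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains background material and compares the notions of continuity. In Section~\ref{sec:coxeter} we prove the if part of Theorem~\ref{thm:A}. Lange's conjecture is proved in Section~\ref{sec:cones}, and the proof of Theorem~\ref{thm:A} is completed in Section~\ref{sec:normals}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:flows}. A reader interested only in the conjecture can stop after Section~\ref{sec:cones}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex sets}
A \emph{table} is a closed convex set $K\subset\R^n$ with nonempty interior, and a \emph{convex body} is a compact table. We assume $n\ge2$. The tangent cone $T_pK$ is the closure of $\R_{\geq0}(K-p)$. The dual of a cone $C$ is
\[
C^*=\{\nu\mid\ip{\nu}{w}\geq0\text{ for all }w\in C\}.
\]
A point $x\in\partial K$ is \emph{smooth} if $T_xK$ is a half-space, and then $\nu(x)$ denotes its inner unit normal. Almost all boundary points are smooth. For $p\in\partial K$ let
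\[
\Lambda(p)=\{\lim\nu(x_j)\mid x_j\text{ smooth},\ x_j\to p\}.
\]
The graph of $\Lambda$ is closed, and $\Lambda(p)$ generates the convex cone $(T_pK)^*$, see \cite[Theorem~25.6]{Ro}. In particular, $\Lambda(x)=\{\nu(x)\}$ if $x$ is smooth.

The following criterion goes back to Klee \cite{Kl}. We include a proof.

\begin{lem}\label{lem:klee}
A closed convex cone $C$ is polyhedral if $\R_{\geq0}(C-x)$ is closed for every $x\in C$.
\end{lem}
\begin{proof}
Call a closed convex set $L$ good if $\R_{\geq0}(L-x)=T_xL$ for all $x\in L$. Affine sections of good sets are good. So are their tangent cones, since
\[
\R_{\geq0}(T_xL-v)=T_xL+\R v=\R_{\geq0}(L-x-\eps v)
\]
whenever $\eps>0$ and $x+2\eps v\in L$. We show by induction on the dimension that good cones and good compact sets are polyhedral. A good cone is the sum of a linear subspace and the cone over a compact section of smaller dimension, so it is polyhedral. Hence a good compact set $L$ has polyhedral tangent cones. It contains a segment from $x$ along each of the finitely many generators of $T_xL$, so it agrees with $x+T_xL$ near $x$. Thus its extreme points do not accumulate, and $L$ is a polytope.
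\end{proof}

\subsection{Topological dimension}\label{sub:dim}
We use the following facts on the topological dimension of separable metric spaces, see \cite[Chapters~III and~IV]{HW}. Dimension is subadditive under products. A countable union of compact sets of dimension $\le k$ has dimension $\le k$. A subset of $\R^k$ with empty interior has dimension $\le k-1$. Finally, a connected $k$-manifold remains connected after removing a subset of dimension $\le k-2$.

\begin{lem}\label{lem:wild}
Let $K\subset\R^n$ be a convex body. There is a set $X$ of non-smooth boundary points which contains all $p$ with $|\Lambda(p)|\geq3$ and is a countable union of compact sets of dimension $\le n-3$.
\end{lem}
\begin{proof}
Locally $\partial K$ is the graph of a convex function $f$ on an open convex set $\Omega\subset\R^{n-1}$. Fix $0\ne e\in\Q^{n-1}$ and rationals $r<r'$. Let $B$ be the set of points at which $f$ is differentiable and $r<\partial_ef<r'$. Let $A$ be the set of points of $\overline B\cap\Omega$ at which the left derivative of $f$ along $e$ is $\le r$ and the right derivative is $\geq r'$. Then $A$ is closed in $\Omega$. By monotonicity of the derivative, a line parallel to $e$ meets $A$ at most once, and not at all if it meets $B$. Hence the projection along $e$ maps $A$ injectively to $\R^{n-2}$, and the image has empty interior because $A\subset\overline B$. So all compact subsets of $A$ have dimension $\leq n-3$.

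If $\nabla f$ has three distinct limit values at a point, then these have distinct inner products with some rational $e$. The point then belongs to one of the countably many sets $A$.
\end{proof}

\subsection{Finite reflection groups}\label{sub:groups}
A \emph{Weyl chamber} is a closed chamber $C$ of a finite reflection group $W\subset\mathrm O(n)$, which need not be crystallographic and may have fixed vectors. It meets each $W$-orbit once and is isometric to the orbifold $\R^n/W$. A polyhedral cone with nonempty interior is a Weyl chamber if and only if its dihedral angles are integral submultiples of $\pi$, see \cite[Chapter~6]{Da}.

We recall some facts from \cite[Chapter~1]{Hu}. The inner unit normals of the facets of $C$ are the \emph{simple roots}. They are linearly independent and have pairwise nonpositive inner products. Let $N$ be the number of mirrors of $W$, and let $w_0\in W$ be the element with $w_0C=-C$. Every expression of $w_0$ as a product of simple reflections involves all of them. If $v$ lies on no mirror, let $\ell(v)$ be the number of mirrors that separate $v$ from $\Int C$. Then $\ell(v)=0$ if and only if $v\in C$, and $\ell(v)=N$ if and only if $v\in-C$. If $\alpha$ is a simple root with $\ip v\alpha<0$, then reflecting $v$ in $\alpha^\perp$ lowers $\ell$ by one.

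\subsection{Billiards on convex sets}
A \emph{trajectory} in a table $K$ is a unit speed curve $\gamma:\R\to K$ such that
\[
h_q(t)=\tfrac12|\gamma(t)-q|^2-\tfrac12t^2
\]
is concave for every $q\in K$. These are the quasigeodesics of $K$, see \cite[Section~5]{Pe}, and so the unit speed billiard trajectories of \cite{La}.

Taking differences of the functions $h_q$ shows that $\dot\gamma$ has locally bounded variation. Hence the one-sided velocities $\dot\gamma(t\pm)$ exist, are unit vectors and lie in $\pm T_{\gamma(t)}K$. Since $h_q''=\ip{\ddot\gamma}{\gamma-q}$, concavity means that
\begin{equation}\label{eq:acc}
\frac{d\ddot\gamma}{d|\ddot\gamma|}(t)\in(T_{\gamma(t)}K)^*\qquad\text{for $|\ddot\gamma|$-almost all }t.
\end{equation}
Thus $\gamma$ is straight in $\Int K$, and it obeys the usual reflection law when it reaches a smooth boundary point along a segment in the interior. We call $(\gamma(0),\dot\gamma(0+))$ the \emph{initial condition} of $\gamma$.

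\begin{lem}\label{lem:limit}
Let $K_1\subset K_2\subset\dots$ be tables whose union is dense in a table $K$, possibly all equal to $K$. Let $\gamma_j$ be trajectories in $K_j$ that converge locally uniformly to $\gamma$, and set $p=\gamma(0)$.
\begin{enumerate}
\item $\gamma$ is a trajectory in $K$, and $\dot\gamma_j(t\pm)\to\dot\gamma(t)$ whenever $\dot\gamma(t)$ exists.
\item Suppose that $t_j\to0$ and that one-sided velocities of $\gamma_j$ at $t_j$ converge to $w$. If $w\in T_pK$, then $\dot\gamma(0+)=w$. If $-w\in T_pK$, then $\dot\gamma(0-)=w$.
\end{enumerate}
\end{lem}
\begin{proof}
For $q\in\Int K$ the function $h_q$ of $\gamma$ is a limit of concave functions. So it is concave, and the derivatives converge wherever $h_q'$ exists. Applied to $n+1$ affinely independent points $q$, this gives (i). In (ii), concavity yields $h_q'(0+)\leq\ip w{p-q}$, that is, $\dot\gamma(0+)-w\in(T_pK)^*$. If $w\in T_pK$, then $\ip{\dot\gamma(0+)}{w}\geq1$, so these unit vectors agree. Reversing time gives the last claim.
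\end{proof}

A trajectory is \emph{regular} if it meets $\partial K$ only at smooth points, and only finitely often in each bounded interval. These meetings are its \emph{bounces}. Put $Z=\Int K\times S^{n-1}$. A regular trajectory with initial condition in $Z$ is the only trajectory with this initial condition. The next lemma is a classical recurrence argument, cf.\ \cite{Hal,Gr}.

\begin{lem}\label{lem:ae}
Almost every $z\in Z$ is the initial condition of a regular trajectory. The same holds for the billiard along great circles in $C\cap S^{n-1}$, where the table $C\neq\R^n$ is a cone.
\end{lem}
\begin{proof}
Intersecting with large balls, we may assume that $K$ is compact. Describe an oriented chord by its direction $v$ and either of its endpoints $x$. By the area formula, the invariant measure on oriented lines becomes $|\ip v{\nu(x)}|\,d\mathcal H^{n-1}(x)\,dv$ in both descriptions. Reflection preserves this expression. So the billiard map on chords is almost everywhere defined and invertible, and it preserves a finite measure. By Poincar\'e recurrence, the chord lengths along almost every orbit have infinite sum in both time directions. Fubini's theorem gives the claim. On the sphere one uses the invariant measure on oriented great circles in the same way.
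\end{proof}

A \emph{limit trajectory} is a locally uniform limit of regular trajectories. This class is closed under limits, time shifts and time reversal, and it is compact if $K$ is. By Lemmas~\ref{lem:ae} and~\ref{lem:limit}(ii), every unit vector in every $T_pK$ is the initial condition of a limit trajectory.

\begin{dfn}\label{dfn:law}
A convex body $K$ has a \emph{continuous reflection law} if for every $p\in\partial K$ and every unit vector $u\in\Int T_pK$, all limit trajectories with $\gamma(0)=p$ and $\dot\gamma(0-)=-u$ have the same outgoing velocity $\dot\gamma(0+)$. We denote it by $S_p(u)$.
\end{dfn}

\subsection{Continuous flows}
We recall the definitions of \cite[Sections~2.1 and~4.2]{La}. Let $TK\subset\R^n\times\R^n$ be the union of the tangent cones of a convex body $K$. A \emph{billiard flow} is an action $\Phi$ of $\R$ on $TK$ whose orbits have the form $(\gamma(t),\dot\gamma(t+))$, with $\gamma$ a linearly reparametrized trajectory. We call these curves $\gamma$ \emph{flow lines}. The flow is a \emph{continuous billiard evolution} if $\gamma(t)$ depends continuously on $t$ and on the initial condition in $TK$. It is a \emph{continuous quasigeodesic flow} if flow lines $\gamma_j$ converge on $[0,\infty)$ to a flow line $\gamma$ whenever all their subsequential limits have the initial condition of $\gamma$. All positive speeds are treated alike, so we only discuss unit speed.

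\begin{prp}\label{prp:flow}
For a convex body $K$ the following are equivalent.
\begin{enumerate}
\item $K$ admits a continuous billiard evolution.
\item $K$ admits a continuous quasigeodesic flow.
\item Every limit trajectory is determined by its initial condition.
\end{enumerate}
In this case the flow lines are exactly the limit trajectories, and $K$ has a continuous reflection law.
\end{prp}
For smooth or polyhedral $K$, the equivalence of (i) and (ii) is \cite[Proposition~4.7]{La}.
\begin{proof}
Assume (i) or (ii). If the initial conditions of flow lines converge in $TK$, then the flow lines converge on $[0,\infty)$ to the corresponding flow line. In case (ii) this follows from Lemma~\ref{lem:limit}(ii). Let $\gamma$ be a limit of regular trajectories $\gamma_j$. These are flow lines by uniqueness. If $\dot\gamma(s)$ exists, then Lemma~\ref{lem:limit}(i) shows that $\gamma$ agrees with a flow line on $[s,\infty)$. For $s<0$ this must be the flow line with the initial condition of $\gamma$. Letting $s\to-\infty$, we obtain (iii). Since every initial condition occurs, all flow lines are limit trajectories.

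Under (iii) the limit trajectories define a flow. It satisfies (i) and (ii) by compactness and Lemma~\ref{lem:limit}(ii). Finally, two limit trajectories as in Definition~\ref{dfn:law} share a segment before time $0$, so they coincide by (iii).
\end{proof}

\section{Coxeter bodies}\label{sec:coxeter}

We start with the if part of Theorem~\ref{thm:A}, in a pointwise form that is also needed for the converse. Call $p\in\partial K$ \emph{tame} if $T_pK$ is a Weyl chamber and $\Lambda(p)$ is its set of simple roots. We then write $W_p$ for the reflection group and $N_p$ for its number of mirrors.

\begin{prp}\label{prp:tame}
A convex body is a Coxeter body if and only if all its boundary points are tame.
\end{prp}
\begin{proof}
In \eqref{eq:corner} the tangent cone at $p$ is $\bigcap_i\{\ip{\nabla f_i(p)}{\cdot}\geq0\}$, and the smooth points are those where exactly one $f_i$ vanishes. So the boundary points of a Coxeter body are tame.

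Conversely, suppose that all boundary points are tame, and let $\Lambda(p)=\{\alpha_1,\dots,\alpha_k\}$. For $x\in\partial K$ in a small closed ball around $p$, each element of $\Lambda(x)$ is within distance $1/2$ of some $\alpha_i$. Distinct simple roots of a chamber have distance at least $\sqrt2$. So for each $i$ there is at most one such element $\nu_i(x)$. Since the graph of $\Lambda$ is closed, the set $F_i$ on which $\nu_i$ is defined is compact, and $\nu_i$ is continuous. For $x,y\in F_i$ convexity gives
\[
0\leq\ip{\nu_i(x)}{y-x}\leq\ip{\nu_i(x)-\nu_i(y)}{y-x}=o(|y-x|)
\]
uniformly. By Whitney's extension theorem \cite{Wh} there is a $\mathcal C^1$ function $f_i$ with $f_i=0$ and $\nabla f_i=\nu_i$ on $F_i$.

Extend $f_1,\dots,f_k$ to coordinates on a small cube centred at $p$. Each of the $2^k$ connected open sets defined by the signs of the $f_i$ misses $\partial K$, so it lies in $K$ or in its complement. One that lies in $K$ has its tangent cone in $T_pK$, which is only possible if all signs are positive. As $K$ is the closure of its interior, it has the form \eqref{eq:corner}. The angle condition holds because all tangent cones are Weyl chambers.
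\end{proof}

\begin{lem}\label{lem:invariants}
Let $\gamma$ be a limit trajectory such that $p=\gamma(0)$ is tame. Then $\dot\gamma(0+)$ is the unique point of the orbit $W_p\,\dot\gamma(0-)$ in $T_pK$. In particular, Coxeter bodies have a continuous reflection law.
\end{lem}
\begin{proof}
Let $\psi$ be a $W_p$-invariant polynomial. There is a polynomial $Q$ with
\[
\psi(w-2\ip w\nu\nu)-\psi(w)=\ip w\nu\,Q(w,\nu),
\]
and $Q(\cdot,\alpha)=0$ for each simple root $\alpha$. Choose $e$ with $\ip e\alpha=2$ for all simple roots. Given a small $\eps>0$, take $\delta>0$ such that $\dot\gamma(\pm\delta)$ exist and such that the normals at smooth points within distance $2\delta$ of $p$ are $\eps$-close to simple roots.

Let $\gamma_j\to\gamma$ be regular and let $j$ be large. A bounce of $\gamma_j$ in $[-\delta,\delta]$ with incoming velocity $w$ and normal $\nu$ increases $\ip{\dot\gamma_j}{e}$ by at least $2|\ip w\nu|$. So the sum of $|\ip w\nu|$ over these bounces is at most $|e|$. Hence $\psi(\dot\gamma_j)$ changes by $O(\eps)$ on $[-\delta,\delta]$, however many bounces there are. Letting $j\to\infty$ and then $\eps,\delta\to0$, we get $\psi(\dot\gamma(0+))=\psi(\dot\gamma(0-))$. Invariant polynomials separate orbits, so the claim follows.
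\end{proof}

\begin{lem}\label{lem:tamecount}
In Lemma~\ref{lem:invariants}, suppose that $v=\dot\gamma(0-)$ lies in $-\Int T_pK$, and let $\gamma_j\to\gamma$ be regular. For small $\delta>0$ and large $j$, the trajectory $\gamma_j$ has exactly $N_p$ bounces in $[-\delta,\delta]$. The set of normals at these bounces converges to $\Lambda(p)$ in the Hausdorff sense.
\end{lem}
\begin{proof}
We have $\dot\gamma(0+)=w_0v\in\Int T_pK$. Choose $\delta$ with $\gamma(t)\in\Int K$ for $0<|t|\leq\delta$. The bounce points in question converge uniformly to $p$, so their normals approach simple roots. Consider the first $N_p+1$ bounces, or all of them if there are fewer. The velocities before and after them approach points of the orbit $W_pv$. At a bounce the incoming velocity has negative inner product with the normal. So for large $j$ each of these bounces lowers $\ell$ by one, see Section~\ref{sub:groups}. As $\ell(v)=N_p$, there are at most $N_p$ bounces. As $\dot\gamma_j(\delta)\to w_0v$, there are exactly $N_p$, and the corresponding simple reflections have product $w_0$. Thus every simple root occurs.
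\end{proof}

\section{Tangent cones}\label{sec:cones}

In this section and the next, $K$ is a convex body with a continuous reflection law. For a given $p\in\partial K$ we write $C=T_pK$, $\Sigma=C\cap S^{n-1}$ and $S=S_p$.

\subsection{Scattering in a tangent cone}
A \emph{scattering trajectory} is a regular trajectory in $C$ with finitely many bounces whose first velocity $v_-$ lies in $-\Int C$ and whose last velocity $v_+$ lies in $\Int C$.

\begin{lem}\label{lem:blowup}
Let $c$ be a scattering trajectory. There are regular trajectories $\gamma_j\to\gamma$ in $K$ with $\gamma(0)=p$ and $\dot\gamma(0\pm)=v_\pm$. In particular, $v_+=S(-v_-)$. Moreover, for small $\delta>0$ and large $j$, the bounces of $\gamma_j$ in $[-\delta,\delta]$ correspond one-to-one to those of $c$, and their normals converge to those of $c$.
\end{lem}
\begin{proof}
Let the bounce times of $c$ lie in $(-R,R)$. Choose regular trajectories $c_j$ in $j(K-p)$ whose positions and velocities at time $-R$ converge to those of $c$. Then $c_j\to c$, by Lemma~\ref{lem:limit}(i) and the uniqueness of regular trajectories. A subsequence of $\gamma_j(t)=p+c_j(jt)/j$ converges to some $\gamma$. Lemma~\ref{lem:limit}(ii) with $t_j=\pm R/j$ gives $\dot\gamma(0\pm)=v_\pm$.

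In $[-R,R]$ the curve $c_j$ bounces only near bounces of $c$, and at least once near each. The normals converge because the bounce points of $c$ are smooth. After one such bounce the velocity has positive inner product with all nearby normals, so there is no second one. Finally, choose $\delta$ with $p\pm\delta v_\pm\in\Int K$. By convexity, the straight continuations from the times $\pm R/j$ to the times $\pm\delta$ stay in $\Int K$ for large $j$.
\end{proof}

\begin{lem}\label{lem:isometry}
Almost every initial condition in $C$ defines a scattering trajectory. The map $S$ is the restriction of a linear isometry that preserves $C$. In particular, $S$ is injective and takes values in $\Int C$.
\end{lem}
\begin{proof}
The map $S:\Int\Sigma\to\Sigma$ is continuous, by compactness of the set of limit trajectories and Lemma~\ref{lem:limit}(ii).

Let $\sigma:\R\to\Sigma$ be a regular spherical billiard trajectory. Then
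\[
c(t)=\sqrt{1+t^2}\;\sigma(\theta+\tfrac\pi2+\arctan t)
\]
is a regular trajectory in $C$ with finitely many bounces, $v_-=-\sigma(\theta)$ and $v_+=\sigma(\theta+\pi)$. It is scattering for all $\theta$ outside a discrete set. By Lemma~\ref{lem:ae}, almost every initial condition in $C$ arises from such a curve by scaling and shifting time.

For these $\theta$, Lemma~\ref{lem:blowup} applied to $c$ and to its reverse gives
\[
S(\sigma(\theta))=\sigma(\theta+\pi),\qquad S(\sigma(\theta+\pi))=\sigma(\theta).
\]
Since $\sigma$ has unit speed, $S$ does not increase the distance between two interior points on a chord of $\sigma$. Such pairs are dense in $\Sigma\times\Sigma$. So $S$ extends to a $1$-Lipschitz map $\Sigma\to\Sigma$ with $S\circ S=\mathrm{id}$. This map preserves inner products and therefore extends linearly.
\end{proof}

\begin{lem}\label{lem:polyhedral}
If $C$ is polyhedral, then it is a Weyl chamber. In particular, every $p$ with $|\Lambda(p)|\leq2$ is tame.
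\end{lem}
\begin{proof}
Let $F$ be a face of $C$ of codimension two, with dihedral angle $\omega$. Let $x$ be a unit vector in the relative interior of $F$, or $x=0$ if $n=2$. Near $x$ the cone $C$ agrees with the wedge $V=T_xC$. Let $\Gamma$ be the countable group generated by the reflections in the facets of $C$. Choose a unit vector $\xi\in\Int V$, close to $-x$ if $n\geq3$, that lies in none of the proper subspaces
\[
gH,\qquad\R x+g\operatorname{span}F'.
\]
Here $g\in\Gamma$, $H$ is the span of a facet, and $F'$ is a face of codimension two. Unfolding shows that the billiard path leaving $x$ with velocity $\xi$ meets no face of codimension two at positive times. It has finitely many bounces by Sinai's theorem on polyhedral cones \cite{Si}, and its last velocity $v_+$ lies in $\Int C$.

Take two small parallel displacements of its first segment whose lines pass the edge of $V$ on opposite sides. Followed forwards, both hit the same facets as before and end with velocity $v_+$. Followed backwards, they bounce near $x$ between the two facets of $V$ until they move in directions $u_1,u_2\in\Int V$. These reflections fix $x$. So either $u_1$ and $u_2$ are close to $x$, or $n=2$ and $V=C$. In both cases $u_1,u_2\in\Int C$, and there are no further bounces. By Lemma~\ref{lem:blowup} we have $S(u_1)=v_+=S(u_2)$, and hence $u_1=u_2$.

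Let $\theta\in(0,\omega)$ be the angular coordinate of $\xi$ in $V$. The angular coordinates of $u_1$ and $u_2$ are obtained by folding $\theta+\pi$ and $\theta-\pi$ into $[0,\omega]$. Thus $\theta+\pi\equiv\pm(\theta-\pi)$ modulo $2\omega$. The minus sign contradicts $0<\theta<\omega$, so $\omega=\pi/m$.

If $|\Lambda(p)|\le2$, then $C$ is a half-space or a wedge and $\Lambda(p)$ consists of its facet normals. This gives the last claim.
\end{proof}

\subsection{Counting bounces}
By Lemma~\ref{lem:isometry}, a limit trajectory that reaches $\partial K$ along a segment in the interior leaves along a uniquely determined segment in the interior. Call a curve \emph{polygonal} if it consists of finitely many segments. Induction on the segments gives the following.
\begin{itemize}
\item[$(*)$] Let $\gamma$ be a limit trajectory with initial condition $z\in Z$ that is polygonal on $[0,s]$. Then it meets $\partial K$ only finitely often in $[0,s]$, and every limit trajectory with initial condition $z$ agrees with it on $[0,s]$.
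\end{itemize}

\begin{prp}\label{prp:count}
Let $T>0$, and let $U\subset Z$ be a connected open set such that $\gamma(T)\in\Int K$ for every limit trajectory $\gamma$ with initial condition in $U$.
\begin{enumerate}
\item All regular trajectories with initial condition in $U$ have the same number of bounces in $[0,T]$.
\item Let $\varphi:S^{n-1}\to\R$ be continuous, and suppose that this number is positive. To each of these trajectories assign the maximum of $\varphi$ over the normals at its bounces in $[0,T]$. Then these maxima form a dense subset of an interval.
\end{enumerate}
\end{prp}
\begin{proof}
We first remove a small set from $U$. Let $X$ be as in Lemma~\ref{lem:wild}, and let $D_0$ be the set of $(x,v)\in Z$ for which the ray $x+\R_{\ge0}v$ leaves $K$ at a point of $X$. It is homeomorphic to $\Int K\times X$. So it is a countable union of compact sets of dimension $\leq2n-3$.

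For rational $s>0$ and an integer $m\ge1$, consider the limit trajectories that consist of at most $m$ segments on $[0,s]$ and have distance at least $1/m$ from $\partial K$ at the times $0$ and $s$. They form a compact family. Let $Z_{s,m}\subset Z$ be the compact set of their initial conditions. By $(*)$ the map
\[
\phi_{s,m}:Z_{s,m}\to Z,\qquad(\gamma(0),\dot\gamma(0))\mapsto(\gamma(s),\dot\gamma(s)),
\]
is well defined. It is continuous by compactness, and injective by $(*)$ applied to the reversed trajectories. Hence it is a homeomorphism onto its image. It follows that
\[
D=\bigcup_{s,m}\phi_{s,m}^{-1}(D_0)
\]
is a countable union of compact sets of dimension $\leq2n-3$. Since $\dim U=2n-1$, the set $U\setminus D$ is connected, see Section~\ref{sub:dim}. It contains all regular initial conditions in $U$, because $X$ contains no smooth points.

Fix a number $k$ of bounces that occurs in (i). Let $A$ be the closure in $U\setminus D$ of the regular initial conditions with exactly $k$ bounces in $[0,T]$, and let $z\in A$. Then $z$ has a limit trajectory $\gamma$ that is polygonal on $[0,T]$. By $(*)$, it meets $\partial K$ at finitely many times in this interval, say in the points $p_1,\dots,p_r$. Moreover, all regular trajectories whose initial conditions tend to $z$ converge to $\gamma$ on $[0,T]$. No $p_i$ lies in $X$, since $z\notin D$. So all $p_i$ are tame by Lemma~\ref{lem:polyhedral}. By Lemma~\ref{lem:tamecount}, every regular trajectory with initial condition near $z$ has exactly $\sum_iN_{p_i}$ bounces in $[0,T]$, and this number must be $k$. Regular initial conditions are dense, so $A$ is open in $U\setminus D$. Thus $A=U\setminus D$, which proves (i).

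By Lemma~\ref{lem:tamecount} again, the maximum in (ii) converges to $\max_i\max_{\Lambda(p_i)}\varphi$ as a regular initial condition tends to $z$. So it extends to a continuous function on the connected set $U\setminus D$. This proves (ii).
\end{proof}

\subsection{Proof of the conjecture}\label{sub:conj}
Let $u\in\Int\Sigma$. Choose $\delta>0$ such that $p+\delta u$ and $p+\delta S(u)$ lie in $\Int K$, and put $z_u=(p+\delta u,-u)$. On $[0,2\delta]$ every limit trajectory with initial condition $z_u$ runs straight to $p$ and then straight to $p+\delta S(u)$. By compactness, Proposition~\ref{prp:count} applies with $T=2\delta$ to every sufficiently small connected neighbourhood of $z_u$.

\begin{prp}\label{prp:conj}
Every tangent cone of $K$ is a Weyl chamber.
\end{prp}
\begin{proof}
Let $N(u)$ be the number of bounces that Proposition~\ref{prp:count} assigns to a small neighbourhood of $z_u$. It does not depend on $\delta$, since the bounces occur near $p$. It is locally constant in $u$, and hence equal to a constant $N$ on the connected set $\Int\Sigma$. By Lemma~\ref{lem:blowup}, every scattering trajectory has exactly $N$ bounces.

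Let $x\in C$ and let $v\in T_xC$ be a unit vector. By Lemmas~\ref{lem:isometry} and~\ref{lem:limit}(ii), some limit of scattering trajectories has initial condition $(x,v)$. This limit has at most $N$ breaks, so $x+\eps v\in C$ for some $\eps>0$. Thus $\R_{\geq0}(C-x)$ is closed. The cone $C$ is polyhedral by Lemma~\ref{lem:klee}, and a Weyl chamber by Lemma~\ref{lem:polyhedral}.
\end{proof}

Together with Proposition~\ref{prp:flow}, this proves both versions of \cite[Conjecture~1.1]{La}.

\section{Normals near a corner}\label{sec:normals}

A tangent cone does not detect an edge that is rounded off at a smaller scale. To finish the proof of Theorem~\ref{thm:A} we have to exclude this, that is, to show that $\Lambda(p)$ contains only simple roots.

Let $\Delta$ be the set of simple roots of $C$, and let $N$ be the number of mirrors. A scattering trajectory is a folded straight line, so it has $N$ bounces and $v_+=w_0v_-$. Hence $S(-v)=w_0v$ for unit vectors $v\in-\Int C$. We say that a sequence $(\alpha_1,\dots,\alpha_N)\in\Delta^N$ is \emph{realized} for $v$ if it is the sequence of normals of a scattering trajectory with $v_-=v$. We write $r_\nu$ for the reflection in $\nu^\perp$.

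\subsection{Perturbed sequences of reflections}
We first show that small tilts of the normals of a realized sequence cannot cancel each other.

\begin{lem}\label{lem:gap}
Let $(\alpha_1,\dots,\alpha_N)$ be realized for $v$. Let $\nu_1,\dots,\nu_N\in C^*$ be unit vectors with $r_{\nu_N}\cdots r_{\nu_1}v=w_0v$. If $\eps=\max_k|\nu_k-\alpha_k|$ is sufficiently small, depending only on $C$ and $v$, then $\eps=0$.
\end{lem}
\begin{proof}
For each of the finitely many realized sequences fix a scattering trajectory. Denote its bounce times by $t_k$, its bounce points by $y_k$ and its velocities by $u_0,\dots,u_N$. Put $v_0=v$ and $v_k=r_{\nu_k}v_{k-1}=v_{k-1}+\lambda_k\nu_k$. Then $|v_k-u_k|=O(\eps)$, and for small $\eps$ the $\lambda_k$ are bounded below by a positive constant. We have $u_k-u_{k-1}\perp y_k$, $v_0=u_0$ and $v_N=u_N$. Summation by parts therefore gives
\begin{align*}
\sum_{k=1}^N\lambda_k\ip{\nu_k}{y_k}
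&=-\sum_{k=1}^{N-1}\ip{v_k-u_k}{y_{k+1}-y_k}\\
&=\frac12\sum_{k=1}^{N-1}(t_{k+1}-t_k)\,|v_k-u_k|^2=O(\eps^2).
\end{align*}
Write $\nu_k=\sum_{\alpha\in\Delta}a_\alpha\alpha$ with $a_\alpha\geq0$. Since $\nu_k$ is a unit vector, $|\nu_k-\alpha_k|\leq2\sum_{\alpha\ne\alpha_k}a_\alpha$. Moreover, $\ip{\alpha_k}{y_k}=0$ and $\ip\alpha{y_k}>0$ for $\alpha\neq\alpha_k$. Hence the left-hand side is at least a positive constant times $\eps$, and the claim follows.
\end{proof}

To apply this we need to know that the sequences which occur in $K$ are realized in $C$. This is not automatic, since the bounces may happen at several different scales. It is true for a generic incoming velocity.

\begin{lem}\label{lem:realized}
There are a unit vector $v\in-\Int C$ and $\eps_0>0$ with the following property. Suppose that $N$ consecutive bounces of a regular trajectory in $K$ have normals within distance $\eps_0$ of $\alpha_1,\dots,\alpha_N\in\Delta$, and that the velocity before the first of them is within distance $\eps_0$ of $v$. Then $(\alpha_1,\dots,\alpha_N)$ is realized for $v$.
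\end{lem}
\begin{proof}
Given a sequence in $\Delta^N$, put $g_k=r_{\alpha_k}\cdots r_{\alpha_1}$ and $\beta_k=g_{k-1}^{-1}\alpha_k$. For $v\in-\Int C$ the line $\xi+tv$ meets the mirror $\beta_k^\perp$ at the time
\[
t_k(\xi)=\ip{\xi}{b_k},\qquad b_k=-\beta_k/\ip{\beta_k}v.
\]
If $t_1(\xi)<\dots<t_N(\xi)$, then the line crosses all $N$ mirrors one at a time and passes through the chambers $g_k^{-1}C$. It then folds to a scattering trajectory that realizes the sequence.

For an interval $I\subset\{1,\dots,N\}$ let
\[
E_I(v)=\operatorname{span}\{b_k-b_l\mid k,l\in I\}\subset v^\perp.
\]
For each sequence and each partition of $\{1,\dots,N\}$ into intervals, the dimension of $\sum_IE_I(v)$ is lower semicontinuous in $v$. So we can fix a unit vector $v$ near which all of these finitely many dimensions are constant. It suffices to realize each sequence that satisfies the hypothesis for arbitrarily small $\eps_0$.

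Given such a sequence, choose $\xi$ with $t_1(\xi)\leq\dots\leq t_N(\xi)$ and with as many strict inequalities as possible. Partition the indices into the maximal intervals $I$ on which $t_k(\xi)$ has a constant value $\tau_I$.

\emph{Step 1. The sum of the spaces $E_I(v)$ is direct.} The vector $\xi$ is orthogonal to this sum. As its dimension is locally constant, $\xi$ extends to a smooth function $\xi(v')\perp\sum_IE_I(v')$ of $v'\in\R^n$ near $v$. Thus there are smooth functions $\tau_I(v')$ with $\xi(v')+\tau_I(v')v'\perp\beta_k$ for $k\in I$. Suppose that $\eta_I\in E_I(v)$ and $\sum_I\eta_I=0$. Pairing with $\eta_I$ and summing gives
\[
\sum_I\tau_I(v')\ip{\eta_I}{v'}=0.
\]
We differentiate at $v'=v$, use $\eta_I\perp v$, and obtain $\sum_I\tau_I\eta_I=0$. By iteration, $\sum_I\tau_I^m\eta_I=0$ for all $m\geq0$. The $\tau_I$ are distinct, so all $\eta_I$ vanish.

\emph{Step 2. If $|I|\ge2$, there is $\xi'$ such that $t_k(\xi')$ is nondecreasing and nonconstant in $k\in I$.} Take trajectories as in the hypothesis with $\eps_0\to0$. Rescale the part between the first and the last bounce with index in $I$ to length one, and move its starting point to the origin. A subsequence converges to a polygonal path with vertices $y_k$, $k\in I$, such that
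\[
y_{k+1}-y_k=l_k\,g_kv,\qquad l_k\geq0,\qquad\sum l_k=1.
\]
Convexity of $K$ gives $\ip{y_l-y_k}{\alpha_k}\geq0$ for all $k,l\in I$. So $\ip{y_k}{\alpha_k}=\ip{y_l}{\alpha_l}$ whenever $\alpha_k=\alpha_l$. Since $\Delta$ is linearly independent, after a translation we have $\ip{y_k}{\alpha_k}=0$ for all $k\in I$. The points $g_k^{-1}y_k=g_{k-1}^{-1}y_k$ then lie in $\beta_k^\perp$, and their successive differences are $l_kv$. Any of these points serves as $\xi'$.

Suppose now that some $I$ has at least two elements. By Step~1 there is a vector $\xi''$ that has the same inner products with $E_I(v)$ as $\xi'$ and is orthogonal to all other $E_J(v)$. For small $s>0$ the times $t_k(\xi+s\xi'')$ are nondecreasing, with more strict inequalities than for $\xi$. This contradiction shows that $t_1(\xi)<\dots<t_N(\xi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By Propositions~\ref{prp:flow}, \ref{prp:tame} and~\ref{prp:conj} and Lemma~\ref{lem:invariants}, it remains to prove $\Lambda(p)=\Delta$. We have $\Delta\subset\Lambda(p)$, because $\Lambda(p)$ generates $C^*$. Suppose that there is some $\nu\in\Lambda(p)\setminus\Delta$. Take $v$ and $\eps_0$ from Lemma~\ref{lem:realized}, and fix a positive $\eps<\min\{\eps_0,\dist(\nu,\Delta)\}$ that is small enough for Lemma~\ref{lem:gap}.

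Let $U_j$ be connected neighbourhoods that shrink to the point $z_{-v}=(p-\delta v,v)$ of Section~\ref{sub:conj}. Regular trajectories with initial condition in $U_j$ have $N$ bounces in $[0,2\delta]$. Call the largest distance from $\Delta$ of the normals at these bounces the \emph{deviation}. By Lemma~\ref{lem:blowup}, each $U_j$ contains regular initial conditions with deviation less than $\eps$. It also contains some with deviation greater than $\eps$. Indeed, aim from $p-\delta v$ at a smooth point near $p$ whose normal is near $\nu$, and perturb the initial condition to make it regular.

By Proposition~\ref{prp:count}(ii) there are regular initial conditions in the sets $U_j$ whose deviations tend to $\eps$. Their bounce points tend to $p$, and their first and last velocities tend to $v$ and $w_0v$. Along a subsequence their normals converge to unit vectors $\nu_1,\dots,\nu_N\in C^*$ with
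\[
r_{\nu_N}\cdots r_{\nu_1}v=w_0v,\qquad\max_k|\nu_k-\alpha_k|=\eps
\]
for suitable $\alpha_k\in\Delta$. The sequence $(\alpha_k)$ is realized for $v$ by Lemma~\ref{lem:realized}. This contradicts Lemma~\ref{lem:gap}.\qed

\section{Continuous flows on Coxeter bodies}\label{sec:flows}

Following \cite{La}, we say that two trajectories with the same initial condition \emph{bifurcate} if they agree on no interval $[0,\eps]$ with $\eps>0$. This can only happen if the initial velocity lies in the boundary of the tangent cone.

\begin{prp}\label{prp:criterion}
A convex body admits a continuous billiard evolution if and only if it is a Coxeter body in which no two limit trajectories bifurcate.
\end{prp}
\begin{proof}
Necessity follows from Theorem~\ref{thm:A} and Proposition~\ref{prp:flow}. Conversely, in a Coxeter body the incoming and outgoing velocities of a limit trajectory at a given point determine each other, by Lemma~\ref{lem:invariants}. In the absence of bifurcations, the maximal closed interval around $0$ on which two limit trajectories with the same initial condition agree can therefore have no endpoint. Now Proposition~\ref{prp:flow} applies.
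\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sub:B}
The angle condition is necessary by Theorem~\ref{thm:A}. Assuming it, we show that no two trajectories bifurcate. We use an energy estimate of the kind that is standard for gliding rays along a single face, cf.\ \cite[Section~24.3]{Ho}. We may assume that $f_i$ is affine whenever its zero set is flat.

Let $\gamma$ have initial condition $(p,v)$ with $v\in\partial T_pK$, and put $I=\{i\mid\ip{\nabla f_i(p)}v=0\}$. On a short interval $(0,\delta)$ the curve $\gamma$ can only meet faces with index in $I$. Let $P(x)$ be the orthogonal projection onto $\bigcap_{i\in I}\nabla f_i(x)^\perp$, and let $G(x)$ be the Gram matrix of these gradients. Both are of class $\mathcal C^{1,1}$. Along $\gamma$ put
\[
\tau=P\dot\gamma,\qquad\eta=\dot\gamma-\tau=\sum_{i\in I}a_i\nabla f_i,\qquad y=(f_i\circ\gamma)_{i\in I}.
\]
Then $y'=Ga$. By \eqref{eq:acc} we have $P\ddot\gamma=0$ on $(0,\delta)$, so $\tau$ is Lipschitz with
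\begin{equation}\label{eq:tau}
\tau'=P'\dot\gamma,\qquad\text{where }P'=DP(\gamma)[\dot\gamma].
\end{equation}
Hence $\kappa_i=-\operatorname{Hess}f_i(\tau,\tau)$ and $b=G^{-1}\kappa$ are Lipschitz functions of $t$. From $|\eta|^2=1-|\tau|^2$, $PP'P=0$ and $P\nabla f_i=0$ we obtain, almost everywhere,
\begin{equation}\label{eq:kinetic}
\tfrac12(|\eta|^2)'=-\ip\tau{P'\eta}=\sum_{i\in I}a_i\operatorname{Hess}f_i(\dot\gamma,\tau)=-\ip b{y'}+O(|\eta|^2).
\end{equation}

The matrix $G(p)$ is positive definite with nonpositive off-diagonal entries. So the inverse of each of its irreducible diagonal blocks has positive entries. Let $J\subset I$ be the union of the blocks that contain only flat faces. We have $\kappa_i=0$ for flat faces and $\kappa_i(0)>0$ for the others. Thus, after decreasing $\delta$, the $b_i$ with $i\in I\setminus J$ are bounded below by a positive constant.

The dihedral angles are locally constant. So $G$ is block diagonal with respect to $J$ and $I\setminus J$ at all points of $K$ near $p$ where the $f_i$, $i\in I$, vanish. There is such a point within distance $O(|y|)$ of $\gamma(t)$. Hence $b_j=O(|y|)$ for $j\in J$. Consider the Lipschitz function
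\[
E=\tfrac12|\eta|^2+|y|^2+\sum_{i\in I\setminus J}b_iy_i\geq0.
\]
By \eqref{eq:kinetic} and $|y'|=O(|\eta|)$,
\[
E'=-\sum_{j\in J}b_jy_j'+2\ip y{y'}+\sum_{i\in I\setminus J}b_i'y_i+O(|\eta|^2)=O(E).
\]
Since $E(0+)=0$, Gronwall's inequality gives $E=0$. Hence $y=0$ and $\dot\gamma=\tau$ on $(0,\delta)$. Now \eqref{eq:tau} is a second order differential equation for $\gamma$ with locally Lipschitz right-hand side. Its solution is determined by $(p,v)$, so Proposition~\ref{prp:criterion} applies.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
Let $K$ admit a continuous evolution. It is unique by Proposition~\ref{prp:flow}. Let $\gamma$ be a flow line with initial condition $(p,v)$, where $v\in\partial T_pK$. We claim that $\gamma$ lies in $\partial K$.

Suppose that $\gamma(T)\in\Int K$ for some $T$. For small $\rho>0$ consider the connected open set
\[
U=\{(x,w)\in Z\mid|x-p|<\rho,\ |w-v|<\rho\}.
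\]
By continuity, flow lines with initial condition in $U$ lie in $\Int K$ at all times in a fixed neighbourhood of $T$. By Proposition~\ref{prp:count}, applied to the reversed trajectories if $T<0$, the regular ones all have the same number of bounces between the times $0$ and $T$.

On the other hand, $v$ is orthogonal to some element of $\Lambda(p)$. So there are smooth points $x$ near $p$ with $\ip v{\nu(x)}$ arbitrarily small. Aim at such a point from a nearby interior point, in a direction close to $v$, and perturb to a regular trajectory. Its states just before and just after its first bounce both lie in $U$. For these two initial conditions the numbers of bounces differ by one. This contradiction proves the claim.

Consequently, a flow line that meets $\Int K$ leaves each of its boundary points in an interior direction, and so does its reverse. Its boundary times are therefore isolated. If $K$ is smooth, such a flow line is regular, and so every quasigeodesic that meets $\Int K$ is regular.

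Now let $n=2$. The two conditions are necessary by Theorem~\ref{thm:A} and by what we have just shown. Conversely, assume that they hold. Then $K$ has finitely many corners and is a Coxeter body. Let $\gamma$ have initial condition $(p,v)$ with $v\in\partial T_pK$. For small $t>0$ the set $\gamma((0,t])$ contains no corner. If $\gamma(t)\in\Int K$, then by assumption the reversed trajectory from $\gamma(t)$ reaches $p$ after finitely many bounces, along a segment in the interior. This contradicts $v\in\partial T_pK$. So $\gamma$ initially runs along $\partial K$ with unit speed in the direction $v$. Hence there are no bifurcations, and Proposition~\ref{prp:criterion} completes the proof.\qed

\subsection{Optimality of the regularity in Theorem~\ref{thm:A}}

\begin{exl}\label{exl:optimal}
Let $K\subset\R^2$ be a convex body whose boundary is the graph of $|x|/\log(1/|x|)$ near the origin and is $\mathcal C^\infty$ with positive curvature elsewhere. The boundary is of class $\mathcal C^1$, but not $\mathcal C^{1,\alpha}$ for any $\alpha>0$. We claim that $K$ admits a continuous billiard evolution.

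Otherwise, by Theorem~\ref{thm:C}, the bounces of some trajectory accumulate at a boundary point $q$. It arrives at $q$ tangentially, and its angles with the boundary tend to zero. The local argument of Section~\ref{sub:B}, applied to the reversed trajectory, excludes $q\neq0$. So the bounce points eventually approach the origin monotonically from one side, and the radius of curvature $\varrho$ decreases in the direction of motion. If a chord makes the angles $a$ and $b$ with the boundary at its first and second endpoint, then
\[
\int_{-a}^{b}\varrho(\theta)\sin\theta\,d\theta=0,
\]
where $\theta$ is the angle between the tangent and the chord. As $\varrho$ is decreasing, $b\geq a$. Thus the angles do not tend to zero, a contradiction.
\end{exl}

\end{document}
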